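\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\NE}{NE}

\title{Almost All Intervals of Permutations are Shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the M\"obius function and the homotopy type of almost every interval of the permutation pattern poset. Among the intervals $[\sigma,\pi]$ with $\pi$ of length $n$, a proportion tending to $1$ are shellable and have M\"obius function equal, up to sign, to the number of normal occurrences of $\sigma$ in $\pi$. This proves a strong form of a conjecture of Smith. We find the limiting distribution of the M\"obius function, whose zeros have density $1-e^{-1/2}$, and we compute it in polynomial time on almost all intervals. If $\sigma$ is formed by $k$ random letters of a random $\pi$, then the threshold for shellability is $k=n^{2/3}$, and the formula holds as soon as $k\ge C\sqrt n$. For almost every $\pi$ the formula holds simultaneously for all $\sigma$ of length at least $Cn^{2/3}\log n$.

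\medskip\noindent
\emph{Keywords:} Permutation Poset, Shellability, M\"obius Function, Random Permutations

\noindent\emph{MSC:} 05E45, 05A05, 60C05
\end{abstract}

\section{Introduction and Preliminaries}\label{sec:intro}

We identify a permutation $\pi=\pi_1\ldots\pi_n$ with the set of points $(i,\pi_i)$, whose coordinates we call \emph{position} and \emph{value}, and we write $|\pi|=n$. An \emph{isomorphism} between two sets of points is a bijection that preserves both the left-to-right order and the bottom-to-top order. An \emph{occurrence} of $\sigma$ in $\pi$ is a subset of $\pi$ isomorphic to $\sigma$, and $\sigma$ is the \emph{pattern} of that subset. Writing $\sigma\le\pi$ when there is an occurrence makes the nonempty permutations into a poset $\mathcal P$, with \emph{intervals} $[\sigma,\pi]=\{\tau:\sigma\le\tau\le\pi\}$ of \emph{rank} $|\pi|-|\sigma|$. Its \emph{M\"obius function} is determined by $\mu(\pi,\pi)=1$ and
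\begin{equation}\label{eq:rec}
\mu(\sigma,\pi)=-\sum_{\sigma<\tau\le\pi}\mu(\tau,\pi)\qquad\text{for }\sigma<\pi.
\end{equation}

A point \emph{separates} two others if its position lies strictly between their positions or its value lies strictly between their values. Two points of a set $A$ are \emph{neighbours in $A$} if no point of $A$ separates them. In that case deleting either one from $A$ leaves the same pattern. An \emph{adjacency} of $\pi$ is a maximal sequence of one or more points, listed from left to right, in which each point is a neighbour of the next. An occurrence is \emph{normal} if it contains every point of $\pi$ that is not the first point of its adjacency, and $\NE(\sigma,\pi)$ is the number of normal occurrences of $\sigma$ in $\pi$. For example, the adjacencies of $346521$ are $34$, $65$ and $21$, and the only normal occurrence of $231$ is $451$. Given $W\subseteq B$, a \emph{horizontal segment of $W$ in $B$} is a maximal subset of $W$ that is consecutive in the left-to-right order of $B$. \emph{Vertical segments} are defined in the same way.

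The chains of a poset $P$ form its \emph{order complex} $\Delta(P)$. We write $\Delta(\sigma,\pi)$ for the order complex of the open interval $(\sigma,\pi)$. It has dimension $|\pi|-|\sigma|-2$ and reduced Euler characteristic $\mu(\sigma,\pi)$. The interval is \emph{shellable} if the facets of $\Delta(\sigma,\pi)$ can be listed so that each facet after the first meets the union of the earlier ones in a pure complex of codimension one. An interval cannot be shellable if it has a subinterval of rank at least $3$ whose order complex is disconnected \cite[Proposition~4.2]{Bjo80}. A wedge of no spheres is taken to be a point. See \cite{Wac07} for background on these notions.

Wilf \cite{Wil02} asked for the M\"obius function of $\mathcal P$. It has been computed for layered permutations \cite{SagVat06}, for separable permutations \cite{BJJS11} and for some other families \cite{SteTen10}. Smith \cite{Smi16} used Bj\"orner's results on subword order \cite{Bjo90} to show that if $\sigma$ and $\pi$ have equally many descents, then $[\sigma,\pi]$ is shellable and
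\begin{equation}\label{eq:formula}
\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}\NE(\sigma,\pi).
\end{equation}
These families make up a vanishing proportion of all intervals. In \cite{Smi17}, from which we take the definition of a normal occurrence, Smith expressed $\mu(\sigma,\pi)$ in general as the right side of \eqref{eq:formula} plus a complicated second term. On computational evidence he conjectured that the second term vanishes for a significant proportion of intervals, and he suggested that a significant proportion can be handled in polynomial time.

Other results make a typical interval look intractable. McNamara and Steingr\'imsson \cite{McSt15} proved that if $\sigma$ is fixed and $\pi$ is a long random permutation, then $[\sigma,\pi]$ is almost never shellable. The values $|\mu(1,\pi)|$ can grow exponentially \cite{Mar20}, which improves the polynomial growth found in \cite{JKKT20}. Even deciding whether $\sigma\le\pi$ is NP-complete \cite{BBL98}. On the question of when $\mu$ vanishes, raised in \cite{BJJS11}, it is known that the permutations with $\mu(1,\pi)=0$ have lower density at least $(1-1/e)^2$ \cite{BJKM19}.

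We say that \emph{almost all intervals} have a property if, among all pairs $\sigma\le\pi$ with $|\pi|=n$, the proportion with the property tends to $1$ as $n\to\infty$. In this paper we show that both conclusions of Smith's theorem hold for almost all intervals (Theorem~\ref{thm:main}). This is consistent with \cite{McSt15}, because in most intervals $\sigma$ has length about $n/2$. We also locate the transition between the two behaviours.

In Section~\ref{sec:crit} we give one sufficient condition for shellability and another for \eqref{eq:formula}. In Section~\ref{sec:all} we prove that for almost every $\pi$ the second condition holds for \emph{every} $\sigma\le\pi$ of length at least $C_1n^{2/3}\log n$. It follows that $|\mu(1,\pi)|\le 2^{n+o(n)}$ for almost every $\pi$. In Section~\ref{sec:random} we let $\sigma$ be the pattern of $k$ random points of $\pi$. We prove that \eqref{eq:formula} holds for $k\ge C_2\sqrt n$ and that $n^{2/3}$ is the threshold for shellability. In Section~\ref{sec:main} we deduce the main theorem, which includes the limiting distribution of $|\mu|$ and a polynomial time algorithm.

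Throughout, $c,C,C_0,C_1,C_2$ are positive absolute constants, and $c$ and $C$ may change from line to line. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. We always assume in such statements that $n$ is sufficiently large.

\section{Criteria for Shellability and for the Homotopy Type}\label{sec:crit}

In this section $\sigma<\pi$ are arbitrary permutations. We begin with the structure from which we build shellings.

\begin{defn}
A \emph{gridding} of $\pi$ is a finite set of horizontal and vertical lines that avoid the points of $\pi$. It divides the plane into rows and columns, both called \emph{strips}, which intersect in \emph{cells}. A cell containing at least two points of $\pi$ is \emph{crowded}, and so are its points.

The gridding is \emph{$\sigma$-invariant} if every isomorphism between two subsets of $\pi$ that contain occurrences of $\sigma$ sends each point to a point of the same cell. A total order $\prec$ on the crowded points is \emph{convex} if, among any three crowded points of one strip, the middle one is not the largest. Here ``middle'' refers to position in a column and to value in a row.
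\end{defn}

\begin{exmp}\label{ex:des}
Suppose $\sigma$ and $\pi$ have equally many descents. Draw a vertical line at each descent of $\pi$, and no horizontal lines. In a subset containing an occurrence of $\sigma$, the $i$-th increasing run lies in the $i$-th column, so this gridding is $\sigma$-invariant. The order by value is convex.
\end{exmp}

Suppose the edges of the maximal chains of $[\sigma,\pi]$ are labelled from the top down, so that each label depends only on its edge and the part of the chain above it. Suppose also that for every subinterval $[\alpha,\beta]$, and every saturated chain from $\pi$ down to $\beta$, exactly one continuation down to $\alpha$ has increasing labels, and that this continuation is lexicographically first. Then $[\sigma,\pi]$ is called \emph{dual CL-shellable}, and it is shellable \cite{BW82}.

We label an edge by a deleted point, as Bj\"orner did for subword order \cite{Bjo90}; see also \cite{McSt15}. By Example~\ref{ex:des}, the following result contains the shellability theorem of \cite{Smi16}.

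\begin{prop}\label{prop:shell}
If some $\sigma$-invariant gridding of $\pi$ has a convex order, then $[\sigma,\pi]$ is dual CL-shellable.
\end{prop}

\begin{proof}
Extend $\prec$ to all of $\pi$ by placing the uncrowded points first. Consider a maximal chain $\pi=\tau_0>\tau_1>\cdots$. Starting from the set $\pi$, at step $i$ delete the $\prec$-least remaining point whose deletion leaves the pattern $\tau_i$, and use this point as the $i$-th label.

Fix a subinterval $[\alpha,\beta]$ and a saturated chain from $\pi$ to $\beta$, and let $B$ be the occurrence of $\beta$ that this chain leaves. Among all sequences of distinct points of $B$ whose deletion leaves an occurrence of $\alpha$, take the lexicographically least. It is increasing, since it can be sorted. It is also the label sequence of a chain: if at some step a smaller point left the same pattern, we could delete that point instead and still continue to $\alpha$. So the lexicographically first chain is increasing.

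Suppose there are two increasing chains. They leave different occurrences $A,A'\subseteq B$ of $\alpha$. Let $\phi:A\to A'$ be the isomorphism, which preserves cells. After exchanging $A$ and $A'$ if necessary, some $y\in A$ satisfies $y\prec\phi(y)$. Choose such a $y$ for which $z=\phi(y)$ is $\prec$-largest. The points $y$ and $z$ share a cell. Any point that separates them lies in one of the two strips through that cell, so it precedes $z$, either by convexity or because it is uncrowded.

We claim that no $w\in A$ equals $z$ or separates $y$ and $z$. Otherwise, along one of those two strips, $w$ lies on the same side of $y$ as $z$ does. Hence $\phi(w)$ lies beyond $\phi(y)=z$. In particular $\phi(w)\ne w$, so $\phi(w)$ is a crowded point of that strip. Convexity applied to $y,z,\phi(w)$ gives $z\prec\phi(w)$. Thus $w\preceq z\prec\phi(w)$, contrary to the choice of $y$.

Therefore $z$ is deleted along the increasing chain that leaves $A$, and every point of $B$ that separates $y$ and $z$ is deleted earlier. When $z$ is deleted, $y$ and $z$ are neighbours, so deleting $y$ would leave the same pattern. As $y\prec z$, this contradicts the definition of the labels.
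\end{proof}

The \emph{cell graph} of a gridding has the strips as vertices, and each crowded cell is an edge joining its row to its column.

\begin{lem}\label{lem:forest}
Suppose that the cell graph is a forest, no cell has more than three points, and each component has at most one cell with three points. Then there is a convex order.
\end{lem}

\begin{proof}
We may treat the components separately. Let $K_0$ be a largest cell of a component. Order its points convexly in both directions. If there are three, this is done by putting last a point that is the middle one in neither position nor value. Now list the strips of the component, beginning with the two through $K_0$, so that each later strip is adjacent to an earlier one. We extend the order to the crowded points of one strip at a time.

When we reach a strip $L$, its points that have already been ordered form a single cell $K$, since the component is a tree. The order on $K$ is convex along $L$, because $K=K_0$ or $K$ has two points. Order the crowded points of $L$ as follows. Start at the least point of $K$, and enlarge an interval of crowded points of $L$ one point at a time, until it reaches the second point of $K$, then the third if there is one, and finally all crowded points of $L$. This order is convex along $L$ and agrees with the previous order on $K$. Two total orders that agree on the intersection of their domains have a common extension, so we can continue.
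\end{proof}

The second criterion does not require shellability.

\begin{defn}
A permutation $\lambda<\pi$ \emph{spans} $\pi$ if every adjacency of $\pi$ is contained in some occurrence of $\lambda$.
\end{defn}

\begin{exmp}
The permutation $21$ spans $2143$. Here \eqref{eq:formula} fails, as $\mu(21,2143)=1$ and $\NE(21,2143)=0$.
\end{exmp}

The statement about $\mu$ in the next result follows from \cite[Theorem~19]{Smi17}, and our proof uses the poset map introduced there. Related conditions, concerning a letter that lies in no occurrence, appear in \cite{SteTen10,Smi17,JKKT20}. For the homotopy type we use the Quillen Fiber Lemma \cite{Qui78}: an order-preserving map $f:P\to P'$ of finite posets is a homotopy equivalence if $f^{-1}(P'_{\ge x})$ is contractible for every $x\in P'$.

\begin{prop}\label{prop:wedge}
If no $\lambda\in[\sigma,\pi)$ spans $\pi$, then $\Delta(\sigma,\pi)$ is homotopy equivalent to a wedge of $\NE(\sigma,\pi)$ spheres of dimension $|\pi|-|\sigma|-2$. In particular, \eqref{eq:formula} holds.
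\end{prop}

\begin{proof}
Let $r=|\pi|-|\sigma|$ and let $B_1,\ldots,B_s$ be the adjacencies of $\pi$. If $r=1$, then all occurrences of $\sigma$ omit a point of the same adjacency. So $\NE(\sigma,\pi)=1$, and $\Delta(\sigma,\pi)$ is the $(-1)$-sphere. Now assume $r\ge2$.

Let $Q=\prod_i\{0,\ldots,|B_i|\}$, ordered coordinatewise. For $z\in Q$ let $\pi-z$ be the pattern left by deleting $z_i$ points from each $B_i$; it does not depend on which points are chosen. For $\lambda\in[\sigma,\pi)$ put
$$Q_\lambda=\{z\in Q: z\ne0,\ \pi-z\ge\lambda\}.$$
There is an $i$ such that every occurrence of $\lambda$ omits a point of $B_i$. Hence the $i$-th unit vector $v$ lies in $Q_\lambda$, and $z\vee v\in Q_\lambda$ for every $z\in Q_\lambda$. The relations $z\le z\vee v\ge v$ show that $Q_\lambda$ is contractible.

Let $X$ consist of the elements of $Q_\sigma$ with coordinate sum less than $r$. The map $z\mapsto\pi-z$ is order-preserving from the dual of $X$ to $(\sigma,\pi)$, and the preimage of $[\lambda,\pi)$ is $Q_\lambda$. Hence $\Delta(X)\simeq\Delta(\sigma,\pi)$.

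We obtain $\Delta(Q_\sigma)$ from $\Delta(X)$ by attaching a cone over the open interval $(0,z)$ for each $z\in Q_\sigma$ with coordinate sum $r$. This interval is the proper part of a product of chains. It is therefore an $(r-2)$-sphere if every $z_i\le1$, and is contractible otherwise. The vectors of the first kind correspond to the normal occurrences of $\sigma$, and the cones of the second kind do not change the homotopy type. So, up to homotopy, attaching $\NE(\sigma,\pi)$ cells of dimension $r-1$ to $\Delta(X)$ gives a contractible space. It follows that $\Delta(X)$ is $(r-3)$-connected and that $\tilde H_{r-2}(\Delta(X))$ is free of rank $\NE(\sigma,\pi)$. Since $\Delta(X)$ has dimension $r-2$, it is homotopy equivalent to the stated wedge.
\end{proof}

\section{The M\"obius Function Below Almost Every Permutation}\label{sec:all}

In this section we show that no long pattern spans a uniformly random permutation $\pi$ of length $n$. We start with the first moment bound on twins in permutations, which is due to Gawron; see \cite{DGR21}.

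\begin{lem}\label{lem:twins}
With high probability, every isomorphism between two subsets of $\pi$ moves at most $7n^{2/3}$ points.
\end{lem}

\begin{proof}
Let $s=\lceil3n^{2/3}\rceil$. For an isomorphism $\phi$, the arrows $x\to\phi(x)$ with $\phi(x)\ne x$ form disjoint paths, since $\phi$ preserves the left-to-right order. If there are at least $2s$ arrows, then $s$ of them are pairwise disjoint. Their tails and heads form two disjoint isomorphic sets of size $s$. The expected number of such pairs of sets is at most $\binom ns^2/s!\le(e^3n^2/s^3)^s=o(1)$.
\end{proof}

Given $A\subseteq\pi$, call $x\in A$ \emph{mobile} if some isomorphism from $A$ onto a subset of $\pi$ moves $x$. Lemma~\ref{lem:twins} concerns one isomorphism at a time, and different isomorphisms may move different points. The next lemma, which holds for every permutation, shows that allowing all of them costs only a logarithmic factor.

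\begin{lem}\label{lem:mobile}
Suppose that every isomorphism between two subsets of $\pi$ moves at most $t$ points. Then every $A\subseteq\pi$ has at most $24t(1+\log_2n)$ mobile points.
\end{lem}

\begin{proof}
Let $J$ be the set of mobile points. Choose at most $n$ isomorphisms from $A$ onto subsets of $\pi$ so that each $x\in J$ is moved by some number $d(x)\ge1$ of them. There is a power of two, $D$, such that $D\le d(x)<2D$ for at least $|J|/(1+\log_2n)$ points $x$. Select each of the chosen maps independently with probability $p=1/(2D)$. Each of these points is then moved by exactly one selected map with probability
$$d(x)\,p\,(1-p)^{d(x)-1}\ge\frac1{2e}>\frac16.$$
So we can fix a selection for which the set $J'$ of points moved by exactly one selected map has size at least $|J|/(6(1+\log_2n))$. Colour each $x\in J'$ by that map, and let $h(x)$ be the image of $x$ under it.

List $J'$ from left to right, cut the list into maximal monochromatic blocks, and number the blocks consecutively. Do the same from bottom to top. Each point now has two block numbers, and their two parities are constant on some $J''\subseteq J'$ with $|J''|\ge|J'|/4$.

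We claim that $h$ is an isomorphism on $J''$. Let $x,x'\in J''$ with $x$ to the left of $x'$. If they lie in the same block of the first list, then $h$ applies the same isomorphism to both. Otherwise there is at least one block between theirs. Let $w$ be the first point after the block of $x$, and $w'$ the last point before the block of $x'$. The map that moves $x$ fixes $w$, so $h(x)$ is to the left of $w$. Likewise $h(x')$ is to the right of $w'$. As $w$ is weakly to the left of $w'$, the point $h(x)$ is to the left of $h(x')$. The same argument applies to values, which proves the claim.

Since $h$ moves every point of $J''$, we have $|J''|\le t$.
\end{proof}

Set $T=\lceil200n^{2/3}\log_2n\rceil$, so that $20T\le n^{0.7}$. For $M\subseteq\pi$ let $\rho(M)$ be the total number of horizontal and vertical segments of $M$ in $\pi$.

\begin{lem}\label{lem:segments}
With high probability there is no nonempty $M\subseteq\pi$ such that
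$$|M|\le n-20T,\qquad\rho(M)\le2T,\qquad\rho(M)\le\tfrac56|M|.$$
\end{lem}

\begin{proof}
A given set of $m$ positions carries a given set of $m$ values with probability $1/\binom nm$. We count the choices with $a$ horizontal and $b$ vertical segments, and write $j=a+b$.

Suppose $20T\le m\le n-20T$. Segments are determined by their endpoints, so there are at most $(2T)^2n^{4T}$ choices with $j\le2T$. Also $\binom nm\ge(n/20T)^{20T}\ge n^{6T}$. So these values of $m$ contribute $o(1)$ in total.

Suppose $m<20T$. There are at most $2^mn^a/a!$ sets of $m$ positions with $a$ segments. Using $1/(a!\,b!)\le2^j/j!$ and $j\le5m/6$, the expected number of sets $M$ with parameters $m,a,b$ is at most
$$\frac{4^mn^j}{a!\,b!}\cdot m!\left(\frac2n\right)^m\le16^m\left(\frac mn\right)^{m-j}\le\left(16n^{-0.05}\right)^m.$$
The sum of this bound over $m\ge1$ and $1\le a,b\le m$ is $o(1)$.
\end{proof}

\begin{prop}\label{prop:span}
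With high probability, no permutation of length at least $21T$ spans $\pi$.
\end{prop}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:twins} and~\ref{lem:segments}, and suppose $\lambda$ spans $\pi$ with $|\lambda|\ge21T$. Fix an occurrence $A$ of $\lambda$. By Lemma~\ref{lem:mobile} it has at most $T$ mobile points. Let $R$ consist of the other points of $A$, and let $M=\pi\setminus R$. Then $1\le|M|\le n-20T$.

Divide $M$ into classes, two points being in the same class if no point of $R$ separates them. Each class lies within one horizontal segment and one vertical segment of $M$. Every isomorphism from $A$ onto a subset of $\pi$ fixes $R$, and so sends each mobile point into its own class. Since every point of $M$ lies in an occurrence of $\lambda$, every class contains a mobile point. Hence there are at most $T$ classes, which gives $\rho(M)\le2T$, and each class has at least two points.

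Suppose a class consists of two points that are neighbours in $\pi$. Some occurrence of $\lambda$ contains both, so $A$ contains both. But then every isomorphism from $A$ maps this pair onto itself and so fixes it pointwise, although one of its points is mobile. So there is no such class.

Therefore both segments through any point of $M$ have size at least $2$, and one of them has size at least $3$. Summing the reciprocals of these two sizes over all points of $M$ gives $\rho(M)\le(\frac12+\frac13)|M|$. This contradicts Lemma~\ref{lem:segments}.
\end{proof}

Propositions~\ref{prop:wedge} and~\ref{prop:span} together give the main result of this section:

\begin{thm}\label{thm:all}
There is a constant $C_1$ such that a uniformly random permutation $\pi$ of length $n$ has the following property with high probability. For every $\sigma<\pi$ with $|\sigma|\ge C_1n^{2/3}\log n$, the complex $\Delta(\sigma,\pi)$ is homotopy equivalent to a wedge of $\NE(\sigma,\pi)$ spheres of dimension $n-|\sigma|-2$, and
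$$\mu(\sigma,\pi)=(-1)^{n-|\sigma|}\NE(\sigma,\pi).$$
\end{thm}

The theorem also has a consequence for short patterns, including $\sigma=1$.

\begin{cor}\label{cor:growth}
With high probability, $|\mu(\sigma,\pi)|\le2^{\,n+O(n^{2/3}\log^2n)}$ for every $\sigma\le\pi$.
\end{cor}

\begin{proof}
Let $K=21T$, and call $\tau$ \emph{long} if $|\tau|\ge K$ and \emph{short} otherwise. As \eqref{eq:formula} holds for long $\tau$, the values $|\mu(\tau,\pi)|$ for long $\tau$ sum to at most $2^n$. For short $\sigma$, apply \eqref{eq:rec} repeatedly until only long $\tau$ remain. The coefficient of each $\mu(\tau,\pi)$ is bounded in absolute value by the number of chains of short permutations. Such a chain is determined by its top element and a nested family of subsets of that element, so there are at most $K!\,K^K$ of them.
\end{proof}

\section{Random Intervals}\label{sec:random}

Let $1\le k<n$, where $k$ may depend on $n$. Take $n$ independent uniform points of the unit square, labelled $1,\ldots,n$, and use $\pi$ both for this set and for its pattern. Let $S$ be the set of the first $k$ points, and let $\sigma$ be its pattern. We denote the random interval $[\sigma,\pi]$ by $\mathcal I(n,k)$. Equivalently, $\pi$ is a uniformly random permutation and $S$ is a uniformly random $k$-subset of it.

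From now on, the segments of a set $W$ are always taken in $S\cup W$. The left-to-right and bottom-to-top orders of the labels are independent and uniform, which gives the following estimate.

\begin{lem}\label{lem:link}
Fix a set $W$ of labels and two families of lists of elements of $S\cup W$, the lists within each family being disjoint. Let $h$ be the sum, over all the lists, of the length minus one. The probability that the lists of the first family each appear consecutively from left to right in $S\cup W$, and those of the second each appear consecutively from bottom to top, is at most $(e/k)^h$.
\end{lem}

\begin{proof}
Let $N=|S\cup W|\ge k$. A family that contributes $i$ to $h$ appears with probability $(N-i)!/N!\le(N!)^{-i/N}\le(e/N)^i$.
\end{proof}

In particular, for fixed $s,u,j$, the expected number of sets that have $s$ points in $S$, have $u$ points outside $S$, and have at most $j$ segments in total is
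\begin{equation}\label{eq:small}
O\!\left(n^uk^{\,j-s-2u}\right).
\end{equation}

\begin{defn}
A \emph{move} is an isomorphism $g$, other than the identity, from $S$ onto a subset of $\pi$. If $D$ is the set of points it moves, then its \emph{size} is $|D|$ and its \emph{support} is $W=D\cup g(D)$. Join two points of $W$ when they lie in a common segment of $W$. The move is \emph{connected} if the resulting graph is connected.
\end{defn}

The points of $S\setminus W$ are fixed by $g$, so for each $x\in D$ the points $x$ and $g(x)$ lie in the same horizontal segment and in the same vertical segment. It follows that applying $g$ on one component of the graph, and fixing the rest of $S$, gives a connected move. We call these moves the \emph{components} of $g$. Every point of $S$ that separates $x$ and $g(x)$ is moved by the same component as $x$.

\begin{lem}\label{lem:moves}
There is a constant $C_0\ge1$ such that, for all $n$, $k$ and $d$, the expected number of connected moves of size $d$ is at most $k(C_0n/k^2)^d$.
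\end{lem}

\begin{proof}
Consider a connected move $g$ of size $d$ whose support $W$ has $u$ points outside $S$, and has $a$ horizontal and $b$ vertical segments. Put $m=|W|=d+u$, and note that $1\le u\le d\le k$. The arrows $x\to g(x)$ partition $W$ into $u$ paths, each ending outside $S$. Each path lies in one horizontal and one vertical segment. Regarding the paths as edges between segments gives a connected graph, so $a+b\le u+1$.

There are at most $2^dk^dn^u/u!$ ways to choose the set of labelled paths. Given the paths, we count the families of $a$ lists that could be the horizontal segments. In such a family each path lies in one list and $g$ preserves the order within each list. Concatenating the lists in any of the $a!$ ways gives a total order on $W$ that is preserved by $g$.

Such an order is determined by the set of ranks of the first points of the paths, the set of ranks of their last points, and the assignment of the paths to the former ranks. This is because $g$ is the order-preserving bijection from the points that are not last to the points that are not first. Allowing $2^m$ ways to cut the order into lists, there are at most $8^mu!/a!$ families. Similarly there are at most $8^mu!/b!$ families of vertical segments.

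By Lemma~\ref{lem:link}, the expected number of connected moves with these parameters is at most
$$\frac{2^dk^dn^u}{u!}\cdot\frac{64^m(u!)^2}{a!\,b!}\left(\frac ek\right)^{2m-a-b}\le C^d\,\frac{n^u}{k^{d+2u}}\cdot\frac{u!\,k^{a+b}}{(a+b)!}.$$
The last fraction is at most $k^{u+1}$, since $a+b\le u+1$ and $u\le k$. So the expression is at most $C^dk(n/k)^uk^{-d}\le k(Cn/k^2)^d$. Finally, there are at most $d^3$ triples $(u,a,b)$.
\end{proof}

We can now shorten $\sigma$ considerably, provided that it is chosen at random.

\begin{thm}\label{thm:sqrt}
There is a constant $C_2$ such that if $k\ge C_2\sqrt n$, then with high probability the order complex of $\mathcal I(n,k)$ is homotopy equivalent to a wedge of $\NE(\sigma,\pi)$ spheres of dimension $n-k-2$, and \eqref{eq:formula} holds.
\end{thm}

\begin{proof}
Take $C_2=\sqrt{2C_0}$. By Lemma~\ref{lem:moves}, w.h.p.\ every connected move has size at most $2\log_2n$. Divide the unit square into a $q\times q$ array of equal squares, where $q=\lfloor n^{0.4}\rfloor$. By Chernoff's bound, w.h.p.\ every square contains a point of $\pi$, and every row and column of the array contains at least $n^{0.09}$ points of $S$. Assume all this. Then a move changes the column index of each point by at most one, since otherwise one of its components would move all the points of $S$ in some column.

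Let $\lambda\ge\sigma$, and let $\phi:A\to A'$ be the isomorphism between two occurrences of $\lambda$. There is an isomorphism $g$ from $S$ onto a subset of $A$, and each of $g$ and $\phi g$ is a move or the identity. Suppose $y\in A$ is in column $i$ and $\phi(y)$ is in column $i+4$ or later. Choose $x\in S$ in column $i+2$. Then $g(x)$ is to the right of $y$, while $\phi(g(x))$ is to the left of $\phi(y)$, which is impossible. By symmetry, $\phi$ changes the row and column indices of each point by at most three.

So the occurrences of $\lambda$ together meet at most $49|\lambda|$ squares. If $\lambda$ spans $\pi$, then $|\lambda|\ge q^2/49>21T$, which is excluded w.h.p.\ by Proposition~\ref{prop:span}. The result follows from Proposition~\ref{prop:wedge}.
\end{proof}

Below this range the situation changes: if $n\ge20k^2$, then w.h.p.\ $\pi$ contains almost every permutation of length $k$ \cite{HK20}.

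\subsection{The Threshold for Shellability}

Put $\varepsilon=n^2/k^3$, and note that $n/k^2\le\varepsilon$. A \emph{swap} is a pair $\{x,y\}$, with $x\in S$ and $y\notin S$, that is separated by no point of $S$. The swaps are exactly the supports of the moves of size one. Let $R$ be the set of points of $S$ that belong to no swap.

\begin{lem}\label{lem:swaps}
If $\varepsilon\to0$, then the following hold with high probability.
\begin{enumerate}
\item Distinct swaps are disjoint, and no two points of $S\setminus R$ are consecutive in $S$, either horizontally or vertically.
\item Every move fixes $R$ pointwise, and the occurrences of $\sigma$ in $\pi$ are exactly the sets consisting of $R$ and one point from each swap.
\end{enumerate}
\end{lem}

\begin{proof}
Two swaps with a common point form a set of three points with two segments. Two disjoint swaps whose points in $S$ are consecutive form a set of four points with at most three segments. By \eqref{eq:small}, with $(s,u,j)$ equal to $(1,2,2)$, $(2,1,2)$ and $(2,2,3)$, the expected number of such sets is $O(\varepsilon)$. This gives the first part.

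By Lemma~\ref{lem:moves}, the expected number of connected moves of size at least two is $O(\varepsilon)$. So w.h.p.\ every component of every move has size one. Conversely, by the first part any set of swaps can be made simultaneously, because at most one of any two consecutive points of $S$ is moved.
\end{proof}

\begin{thm}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item If $k/n^{2/3}\to\infty$, then with high probability $\mathcal I(n,k)$ is dual CL-shellable.
\item If $k/n^{2/3}\to0$, then with high probability $\mathcal I(n,k)$ has a disconnected subinterval of rank $3$, and so is not shellable.
\end{enumerate}
\end{thm}

\begin{proof}
For the first part we have $\varepsilon\to0$, and we assume the conclusions of Lemma~\ref{lem:swaps}. Draw lines immediately to the left of, to the right of, above and below each point of $R$. Let $\phi$ be an isomorphism between subsets of $\pi$ whose domain contains an occurrence $g(S)$ of $\sigma$. Both $g$ and $\phi g$ fix $R$, so $\phi$ does too. Hence this gridding is $\sigma$-invariant. Also, each strip contains at most one point of $S$. By Proposition~\ref{prop:shell}, it suffices to verify the hypotheses of Lemma~\ref{lem:forest}.

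If they fail, then we can choose a set $V$ in one of the following ways:
\begin{itemize}
\item four points from one cell;
\item three points from each of the two end cells of a path with at least two edges in the cell graph, and two points from each of its other cells;
\item two points from each cell of a cycle in the cell graph.
\end{itemize}
In each case, for some $j\ge2$, the set $V$ has $2j$ points and meets exactly $j$ strips, with at most six points in each. For given $j$ there are at most $3n^{2j}$ ways to choose the labels in $V$ together with their grouping into rows and columns. Suppose $i$ of the $j$ strips also contain a point of $S\setminus V$. These strips and points can be chosen in at most $\binom jik^i$ ways.

In each of the $j$ strips, the points of $S\cup V$ form a list of length at most seven that is consecutive in $S\cup V$. The lengths of these lists sum to $4j+i$. So Lemma~\ref{lem:link} bounds the probability of such a configuration by
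$$\sum_{j\ge2}3n^{2j}(7!)^j\sum_{i=0}^j\binom jik^i\left(\frac ek\right)^{3j+i}\le\sum_{j\ge2}(C\varepsilon)^j=o(1).$$
This proves the first part.

For the second part we have $\varepsilon\to\infty$. Enlarging $S$ replaces the interval by a subinterval, so we may assume $k\ge n^{5/8}$. By Lemma~\ref{lem:moves}, the expected number of connected moves of size at least three is $O(n^3/k^5)=o(1)$. The horizontal and vertical lines through the points of $S$ cut the unit square into \emph{boxes}. Call a box \emph{remote} if each point of $S$ is separated from its interior by at least two other points of $S$. Then w.h.p.\ no occurrence of $\sigma$ has a point inside a remote box. Each column of boxes has at most $16$ boxes that are not remote.

We show that w.h.p.\ there are two remote boxes in one column with the following property:
\begin{quote}
$(*)$ The first box contains points $a,b,a',b'$ forming the pattern $2143$, the second contains points $w,w'$, and the left-to-right order of the six points is $a,w,b,a',w',b'$.
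\end{quote}
By the law of large numbers for uniform spacings, w.h.p.\ $(e^{-1/4}+o(1))k$ of the columns have width at least $1/(4k)$, and likewise for the rows. Condition on such a set $S$. In each of $\lceil k/2\rceil$ columns we can then choose two families of $\lfloor k/5\rfloor$ squares of side $1/(4k)$, lying in distinct remote boxes and vertically aligned with each other.

Let $N$ be an independent Poisson variable with mean $n/2$. Since $N\le n-k$ w.h.p., by keeping only the first $N$ points outside $S$ we see that it suffices to find $(*)$ in a Poisson process of intensity $n/2$. The numbers of points in the squares are then independent Poisson variables with mean $\nu=n/(32k^2)$, where $k\nu^2\to\infty$ and $k\nu^4\to0$. So in each chosen column, with probability at least $ck\nu^4$, the first family has a square with exactly four points and the second has a square with exactly two. Given the numbers of points, the first such pair of squares satisfies $(*)$ with a fixed positive probability. The columns are independent, and $k^2\nu^4=\varepsilon^2/32^4\to\infty$. Hence $(*)$ occurs w.h.p.

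Put $X=\{a,w,b\}$ and $Y=\{a',w',b'\}$. Let $\alpha$ be the pattern of $S\cup X$, and let $\beta$ be the pattern of $B=S\cup X\cup Y$. The only occurrence of $\sigma$ in $B$ is $S$. So every isomorphism from a subset of $B$ containing $S$ onto a subset of $B$ fixes $S$ and preserves boxes. As the only inversions of $2143$ are its first and last pairs, the occurrences of $\alpha$ in $B$ are exactly $S\cup X$ and $S\cup Y$.

Thus the elements of $(\alpha,\beta)$ are the patterns of the sets $S\cup X\cup Y_0$ and $S\cup Y\cup X_0$, where $X_0\subset X$ and $Y_0\subset Y$ are nonempty proper subsets. An isomorphism from a set of the first kind into one of the second would fix $S$ and send $X$ to $Y$, and so would send $Y_0$ into $X_0$. This is impossible, because $Y_0$ is to the right of $X$ while $X_0$ is to the left of $Y$. The same holds with the two kinds exchanged. So $[\alpha,\beta]$ is a disconnected subinterval of rank $3$.
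\end{proof}

\section{Almost All Intervals}\label{sec:main}

To count intervals without weights we need a closer look at $\mathcal I(n,k)$ for $k$ near $n/2$. Let $U_1$ be the number of swaps whose points are not neighbours in $\pi$, and $U_2$ the number of the remaining swaps. Let $U_3$ be the number of pairs of neighbours in $\pi$ that are disjoint from $S$.

\begin{lem}\label{lem:poisson}
If $k/n\to1/2$, then $U_1,U_2,U_3$ converge jointly to independent Poisson variables with means $3$, $1$ and $1/2$. With high probability $\sigma$ has exactly $2^{U_1+U_2}$ occurrences in $\pi$, and
$$\NE(\sigma,\pi)=\begin{cases}2^{U_1},&\text{if }U_3=0,\\0,&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
Call a pair of points \emph{close} if no point of $S$ separates it. Swaps and pairs of neighbours in $\pi$ are close. Consider a fixed number of distinct close pairs, which as edges form a graph with $m$ vertices and $\ell$ components. Their union has at most $2\ell$ segments, so by \eqref{eq:small} the expected number of such collections is $O(n^{2\ell-m})$. This is $O(1/n)$ unless the pairs are disjoint.

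In particular, w.h.p.\ all close pairs are disjoint. Then every adjacency of $\pi$ has at most two points. An adjacency with two points is a swap, or lies in $R$, or is disjoint from $S$ and from all swaps. The statements about occurrences now follow from Lemma~\ref{lem:swaps}.

The same estimate lets us restrict to disjoint pairs when computing factorial moments. Fix $i+j$ disjoint pairs of labels, where each of the first $i$ has exactly one label in $S$ and each of the last $j$ has at most one. We claim that the probability that no point of $S$ lies horizontally between the points of any of the first $i$ pairs, and that the last $j$ pairs are horizontally consecutive in $\pi$, is
$$(1+o(1))(2/k)^i(2/n)^j.$$
The second requirement has probability $2^j(n-j)!/n!$. Given that it holds, deleting from each of the last $j$ pairs one label outside $S$ leaves the other labels in uniformly random order. Let $W$ be the union of the first $i$ pairs. These pairs are all consecutive in $S\cup W$ with probability $2^ik!/(k+i)!$. If the first requirement holds in any other way, then $W$ has fewer than $i$ horizontal segments, which has probability $O(k^{-i-1})$. This proves the claim.

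The vertical order is independent of the horizontal order, so we square this estimate and apply inclusion-exclusion. We find that prescribed disjoint pairs are counted by $U_1$, $U_2$ and $U_3$ with probability asymptotic to a product, in which the factor for each pair is $4/k^2-4/n^2$, $4/n^2$ and $4/n^2$, respectively. The numbers of eligible pairs are asymptotic to $n^2/4$, $n^2/4$ and $n^2/8$. So the joint factorial moments converge to those of the stated Poisson variables.
\end{proof}

An algorithm that is given $\sigma$ and $\pi$ does not know $S$, so it must first find an occurrence.

\begin{lem}\label{lem:algo}
There is a polynomial time algorithm which, given the permutations $\sigma$ and $\pi$ of $\mathcal I(n,k)$ with $k/n\to1/2$, returns $\NE(\sigma,\pi)$ with high probability.
\end{lem}

\begin{proof}
Here positions and values lie in $\{1,\ldots,n\}$. Let $s_1<\cdots<s_k$ be the positions of $S$, and put $s_0=0$, $L=\lceil\log^2n\rceil$ and $w=n^{0.6}$. Call a position \emph{ambiguous} if its value is within $2w$ of the value at one of the $3L$ preceding positions. The following statements hold w.h.p., as do their analogues with positions and values exchanged:
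\begin{enumerate}
\item For all $i$ we have $s_i-s_{i-1}\le L$ and $|\pi_{s_i}-\sigma_in/k|\le w$.
\item No $3L$ consecutive positions include three ambiguous ones.
\item No axis-parallel square of side $2L$ contains three points of $\pi$.
\end{enumerate}
The first follows from tail bounds for the hypergeometric distribution. For the second, reveal the values in a window of $6L$ positions from left to right. Each of the last $3L$ is ambiguous with conditional probability $O(Lw/n)$, so the failure probability is $O(nL^3(Lw/n)^3)=o(1)$. The third fails with probability $O(L^4/n)$.

Set $p_0=0$, and let $p_i$ be the first position after $p_{i-1}$ whose value is within $w$ of $\sigma_in/k$. By induction, $p_i$ exists and $p_i\le s_i$. Suppose that $p_h=s_h$, but $p_i<s_i$ for $i=h+1,h+2,h+3$. For these $i$ we have $s_h<p_i<s_i\le s_h+3L$, so all three positions $s_i$ are ambiguous, a contradiction. Hence $p_i\le s_i\le p_i+2L$ for all $i$.

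Repeating this with positions and values exchanged locates each point of $S$ in a known square of side $2L$. So each letter of $\sigma$ has at most two candidate points. Being an isomorphism is a condition on pairs of letters, so choosing candidates that form an occurrence is a satisfiable instance of 2-SAT. We can therefore find an occurrence $A$ of $\sigma$ in polynomial time.

By Lemma~\ref{lem:swaps}, the swaps are the pairs $\{x,y\}$ with $x\in A$ and $y\notin A$ for which $(A\setminus\{x\})\cup\{y\}$ is an occurrence of $\sigma$. So we can list them and find $U_1$. Since close pairs are disjoint, $U_3$ is the number of pairs of neighbours in $\pi$ that are disjoint from $A$. Lemma~\ref{lem:poisson} now gives $\NE(\sigma,\pi)$.
\end{proof}

\begin{thm}\label{thm:main}
Choose $[\sigma,\pi]$ uniformly among all intervals of $\mathcal P$ with $|\pi|=n$. With probability tending to $1$:
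\begin{enumerate}
\item The interval $[\sigma,\pi]$ is dual CL-shellable.
\item The complex $\Delta(\sigma,\pi)$ is homotopy equivalent to a wedge of $\NE(\sigma,\pi)$ spheres of dimension $n-|\sigma|-2$, and $\mu(\sigma,\pi)=(-1)^{n-|\sigma|}\NE(\sigma,\pi)$.
\item A fixed polynomial time algorithm returns $\mu(\sigma,\pi)$.
\end{enumerate}
Moreover, for each integer $j\ge0$,
$$\Pr\bigl(\mu(\sigma,\pi)=0\bigr)\to1-e^{-1/2}\qquad\text{and}\qquad\Pr\bigl(|\mu(\sigma,\pi)|=2^j\bigr)\to e^{-2}\,\frac{(3/2)^j}{j!},$$
and these limits sum to $1$.
\end{thm}

\begin{proof}
First choose $\pi$ uniformly and $S$ uniformly among all subsets of $\pi$, and let $\sigma$ be the pattern of $S$. Given $|S|=k$ this is $\mathcal I(n,k)$, and w.h.p.\ $|k-n/2|\le n^{0.6}$. Theorem~\ref{thm:sqrt}, the first part of Theorem~\ref{thm:threshold}, and Lemmas~\ref{lem:poisson} and~\ref{lem:algo} apply to every sequence of such $k$. So their conclusions hold in this model.

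Let $Z$ be the reciprocal of the number of occurrences of $\sigma$ in $\pi$, with $Z=0$ if $S$ is empty. Each interval arises once for each occurrence. So the proportion of intervals with a property $\mathcal E$ is
$$\mathbb E[Z\,\mathbf 1_{\mathcal E}]\,/\,\mathbb E[Z].$$
We have $0\le Z\le1$, and $Z=2^{-U_1-U_2}$ w.h.p. By Lemma~\ref{lem:poisson} the denominator has a positive limit. Hence any property of the interval that holds w.h.p.\ in this model holds for almost all intervals, which proves the three numbered statements.

Weighting the limiting distribution in Lemma~\ref{lem:poisson} by $2^{-U_1-U_2}$ keeps the three variables independent and Poisson, and halves the means of $U_1$ and $U_2$. So $U_1$ has mean $3/2$ and $U_3$ has mean $1/2$. Therefore $\mu(\sigma,\pi)=0$ with limiting probability $1-e^{-1/2}$, and $|\mu(\sigma,\pi)|=2^j$ with limiting probability $e^{-1/2}e^{-3/2}(3/2)^j/j!$.
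\end{proof}

The proofs also answer the question from \cite{BJJS11} of when the M\"obius function vanishes, outside a set of intervals of density zero.

\begin{cor}
For almost all intervals $[\sigma,\pi]$ the following are equivalent: $\mu(\sigma,\pi)=0$; the complex $\Delta(\sigma,\pi)$ is contractible; some adjacency of $\pi$ with two points is disjoint from every occurrence of $\sigma$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:sqrt} and the proof of Lemma~\ref{lem:poisson}, w.h.p.\ each condition is equivalent to $U_3>0$. The conclusion transfers to almost all intervals as in Theorem~\ref{thm:main}.
\end{proof}

Some restriction on $\sigma$ is needed in Theorem~\ref{thm:all}. Suppose $n\ge2$ and $\pi$ has no pair of neighbours, which is the case for a proportion of permutations tending to $e^{-2}$. Then every occurrence is normal, so the right side of \eqref{eq:formula} sums to $(-1)^{n-1}$ over all $\sigma\le\pi$, whereas the left side sums to $0$.

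We have not shown that the bounds on $|\sigma|$ in Theorems~\ref{thm:all} and~\ref{thm:sqrt} are best possible, and our methods do not determine the density of the zeros of $\mu(1,\pi)$. We expect that the exponent in Theorem~\ref{thm:all} can be lowered to match Theorem~\ref{thm:sqrt}.

\begin{con}
Fix $\delta>0$. With high probability, a uniformly random permutation $\pi$ of length $n$ satisfies \eqref{eq:formula} for every $\sigma\le\pi$ of length at least $n^{1/2+\delta}$.
\end{con}

\end{document}
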